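\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}

\begin{document}

\title[Failure of Omori's maximum principle]{Failure of Omori's maximum
principle under positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Omori's maximum principle for the Hessian holds on complete manifolds with
sectional curvature bounded from below, and Yau's version for the Laplacian needs
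only a lower Ricci bound. We show that a lower Ricci bound does not give the
Hessian principle in any dimension $n\ge3$. Every complete noncompact metric has
a $C^0$-small conformal deformation which almost preserves lower bounds on Ricci
curvature and on which even the weak Hessian principle fails. In particular,
$\R^n$ carries a complete metric with $2$-positive curvature operator, almost
isometric to the flat one, which is not martingale complete and has no exhaustion
function with Hessian bounded from above.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide whether the maximum principle at infinity for
the Hessian follows from a lower bound on the Ricci curvature. Omori
\cite{Omori} proved that if $(M,g)$ is complete with sectional curvature bounded
from below, then for every $u\in C^2(M)$ with $\sup u<\infty$ there are points
$x_j$ with
\begin{equation}\label{e-omori}
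u(x_j)\to\sup_Mu,\qquad |\n u|(x_j)\to0,\qquad
\limsup_{j\to\infty}\lm(\n^2u)(x_j)\le0 .
\end{equation}
Here $\lm$ is the largest eigenvalue. Without the condition on the gradient,
\eqref{e-omori} is called the \emph{weak Hessian principle}. Later Yau
\cite{Yau} and Cheng--Yau \cite{CY} showed that a lower Ricci bound is enough if
$\lm(\n^2u)$ is replaced by $\Delta u$. Both results extend to curvature bounds of
quadratic growth; see Pigola--Rigoli--Setti \cite{PRS}.

The Hessian principle has a probabilistic companion. A manifold is
\emph{martingale complete} if no martingale can leave all compact sets while its
quadratic variation stays finite. \'Emery \cite[Proposition 5.37]{Emery} proved
that this holds if there is an exhaustion function with bounded gradient and with
Hessian bounded from above. The same condition implies \eqref{e-omori}. We refer
to Mari--Pessoa \cite{MP-survey} for an account of the relations among these
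properties.

Several results weaken the assumption on sectional curvature.
Impera--Rimoldi--Veronelli \cite{IRV} obtained \eqref{e-omori} and martingale
completeness from a two-sided bound on the Ricci curvature together with a lower
bound on the injectivity radius. Mari--Pessoa \cite{MP} showed that a lower bound
on the $k$-th intermediate Ricci curvature gives the principle for the sum of the
$k+1$ largest eigenvalues of $\n^2u$. In the opposite direction, two-sided
Hessian estimates can fail under lower curvature bounds, by De
Philippis--N\'u\~nez-Zimbr\'on \cite{DN} and Honda--Mari--Rimoldi--Veronelli
\cite{HMRV}. But the examples there have sectional curvature bounded from below,
so they satisfy \eqref{e-omori}. To our knowledge it has remained undecided
whether a lower Ricci bound alone implies \eqref{e-omori}, or martingale
completeness. We show that it implies neither.

For a metric $g$ on $M^n$ we use the following functions on $M$:
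\begin{itemize}
\item $\Ric_k(g)$ is the minimum of $\sum_{i=1}^kK(e,e_i)$ over orthonormal
vectors $e,e_1,\dots,e_k$, where $K$ is the sectional curvature. Thus $\Ric_1$ is
the least sectional curvature and $\Ric_{n-1}$ is the least Ricci curvature.
\item $\mu(g)$ is the sum of the two smallest eigenvalues of the curvature
operator $\cR_g$. We normalize by
$\langle\cR_g(e\wedge e'),e\wedge e'\rangle=K(e,e')$.
\end{itemize}
The curvature operator is \emph{$2$-positive} if $\mu(g)>0$. This implies
$\Ric_k(g)>0$ for all $2\le k\le n-1$.

\begin{thm}\label{t-main}
Let $(M^n,g_0)$ be a complete connected noncompact manifold with $n\ge3$, and let
$\e$ and $\Lambda$ be positive continuous functions on $M$. Then there are a
smooth function $v$ with $1\le v\le1+\e$ and a bounded smooth function $u$ such
that $g=v^{-2}g_0$ is complete and:
\begin{enumerate}
\item[(i)] $\mu(g)\ge\mu(g_0)-\e$, and $\Ric_k(g)\ge\Ric_k(g_0)-\e$ for
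$2\le k\le n-1$;
\item[(ii)] $\sup_Mu>0$, and $\lm(\n_g^2u)\ge\Lambda$ on $\{u\ge0\}$.
\end{enumerate}
In particular, taking $\Lambda\ge1$, the weak Hessian principle fails on $(M,g)$.
\end{thm}

Since $\e$ is a function, every strict lower bound on $\mu$ or on $\Ric_k$,
$k\ge2$, can be preserved. By Omori's theorem, (i) cannot be extended to $k=1$,
and the restriction $n\ge3$ is necessary. The next result is a consequence of
Theorem \ref{t-main}. It shows that neither noncollapsing nor an almost Euclidean
metric helps.

\begin{thm}\label{t-Rn}
Let $n\ge3$ and $\eta>0$, and let $G:[0,\infty)\to[1,\infty)$ be continuous and
nondecreasing. There is a complete metric $g$ on $\R^n$ with $2$-positive
curvature operator, hence with $\Ric>0$, which is $(1+\eta)$-bi-Lipschitz to the
Euclidean metric and has the following properties.
\begin{enumerate}
\item[(a)] The weak Hessian principle fails.
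\item[(b)] There is no $C^2$ exhaustion function $w$ such that
$\n^2w\le C\,G(d_g(0,\cdot))\,g$ for a constant $C$.
\item[(c)] There is a martingale whose quadratic variation at time $s$ is $s$ and
which explodes in finite time with positive probability. Thus $(\R^n,g)$ is not
martingale complete.
\end{enumerate}
\end{thm}

Taking products, we also find that a lower bound on $\Ric_k$ does not control the
sum of the $k-1$ largest eigenvalues of the Hessian; see Corollary \ref{c-k}.

The deformation takes place near a ray. Let $t$ be the arclength along the ray
and $r$ the distance to it. The factor $v$ is a smoothing of $1+cr^{\gamma}$ at a
very small scale $\delta=\delta(t)$. The planes spanned by $\p_t$ and $\p_r$
acquire large negative curvature, which the other planes compensate when
$\gamma>\frac12$. At the same time $\n^2t$ acquires a large off-diagonal entry.
When $\gamma<\frac23$, this entry is large enough to give a positive eigenvalue
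to a function which increases along the ray and falls off away from it. We take
$\gamma=\frac35$. Warping factors that decrease away from an axis are familiar
from the examples with positive Ricci curvature of Nabonnand \cite{Nab} and
Pan--Wei \cite{PW}. Wild behavior along a singular line under a lower Ricci bound
appears in Colding--Naber \cite{CN}. We do not use their results.

Two related questions are not answered here. One is whether a lower bound on
$\Ric_k$, $k\ge2$, controls the sum of the $k$ largest eigenvalues, the one case
between Corollary \ref{c-k} and \cite{MP}. The other is whether
\eqref{e-omori} follows from a two-sided Ricci bound alone. Our examples have
Ricci curvature unbounded from above.

Section \ref{s-pre} collects formulas for conformal changes and fixes coordinates
along a ray. In Section \ref{s-factor} we construct $v$ and estimate the
curvature. In Section \ref{s-fail} we construct $u$ and prove the theorems.

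\section{Preliminary}\label{s-pre}

\subsection{Conformal change of metric}

Let $g=v^{-2}g_0$ with $v>0$. Unless $g$ is indicated, $\n$, norms and
eigenvalues refer to $g_0$. Identify $(T_xM,g_0)$ with $(T_xM,g)$ by the isometry
$X\mapsto vX$. The standard formulas \cite[Theorem 1.159]{Besse} read
\begin{equation}\label{e-hess}
\n_g^2u=\n^2u+v^{-1}\big(du\otimes dv+dv\otimes du
-\langle\n u,\n v\rangle g_0\big)
\end{equation}
and
\begin{equation}\label{e-curv}
\cR_g=v^2\cR_{g_0}+\mathcal B .
\end{equation}
Here $\mathcal B(e_i\wedge e_j)=(b_i+b_j)\,e_i\wedge e_j$, where $e_i$ is an
orthonormal basis of eigenvectors, with eigenvalues $b_i$, of
\[
B=v\n^2v-\tfrac12|\n v|^2g_0 .
\]

For a symmetric matrix $S$ with eigenvalues $s_1\le\dots\le s_n$, $n\ge3$, put
\[
\fm(S)=2s_1+s_2+s_3 .
\]
The function $\fm$ is nondecreasing in $S$, and
$|\fm(S)-\fm(S')|\le4\|S-S'\|$ in the operator norm. The two smallest eigenvalues
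of $\mathcal B$ are $b_1+b_2$ and $b_1+b_3$. Their sum is
\begin{equation}\label{e-mB}
\fm(B)=v\,\fm(\n^2v)-2|\n v|^2 .
\end{equation}

\subsection{Coordinates along a ray}\label{s-fermi}

Let $\Gamma:[0,\infty)\to M$ be a unit speed ray of $g_0$. It is properly
embedded. A parallel orthonormal normal frame and the normal exponential map give
Fermi coordinates $(t,y)\in\R\times\R^{n-1}$ on a neighborhood
\[
\cT=\{t>0,\ r<R(t)\},\qquad r=|y|,
\]
of $\Gamma((0,\infty))$, for some continuous $R$ with $0<R\le\frac12$. Write
$g_E=dt^2+dy^2$, and let $D$ denote the coordinate derivatives, measured with
$g_E$. We take $R$ so small that $\frac12g_E\le g_0\le2g_E$ on $\cT$.

We recall two standard facts \cite[Chapter 2]{Gray}. First, $\n r=\p_r$ for
$r>0$. Hence
\begin{equation}\label{e-gauss}
|\p_r|=1,\qquad \langle\p_t,\p_r\rangle=0,\qquad\langle\n t,\n r\rangle=0 .
\end{equation}
Second, $g_0=g_E$ along $\Gamma$ and the Christoffel symbols vanish there. So
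there is a continuous function $A_0(t)$ such that on
$\{t\ge1,\ r\le\frac34R\}$,
\begin{equation}\label{e-chr}
|g_0-g_E|_{g_E}\le A_0r^2,\qquad |\n^2w-D^2w|_{g_E}\le A_0r\,|Dw|
\end{equation}
for all smooth $w$. The set $\{t\ge1,\ r\le\frac34R\}$ is closed in $M$. Fix a
smooth function $\chi:\cT\to[0,1]$ with $\chi=1$ for $r\le\frac12R$ and $\chi=0$
for $r\ge\frac34R$.

The parameters of the construction will be functions of $t$ which are very small
and vary slowly. They are supplied by the next lemma.

\begin{lma}\label{l-slow}
Let $a\in\R$ and let $b$ be a positive continuous function on $\R$. There is a
smooth function $\varphi$ on $\R$ with $\varphi=0$ on $(-\infty,a]$,
$0<\varphi\le b$ on $(a,\infty)$, and
\begin{equation}\label{e-slow}
|\varphi'|,\ |\varphi''|\le\varphi^{99/100}.
\end{equation}
\end{lma}

\begin{proof}
Let $N=300$. Let $\psi$ be smooth, positive on $(0,2)$ and zero elsewhere, and
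put $\sigma(t)=\sum_{j\ge0}a_j\psi(t-a-j)$. Choose the $a_j>0$ so small that
$\sigma\le\min\{b,N^{-2}\}$ and $|\sigma'|,|\sigma''|\le1$. Then
$\varphi=\sigma^N$ satisfies
$|\varphi'|,|\varphi''|\le N^2\sigma^{N-2}\le\sigma^{N-3}=\varphi^{99/100}$.
\end{proof}

\section{Results on the conformal factor}\label{s-factor}

We call a pair $(c,\delta)$ of smooth functions of $t$ \emph{admissible} if both
satisfy \eqref{e-slow} and
\begin{itemize}
\item[{\bf(c1)}] $c=0$ for $t\le1$, and $0<c\le1$ for $t>1$;
\item[{\bf(c2)}] $0<\delta\le\frac12$ for $t>0$.
\end{itemize}
For such a pair define
\begin{equation}\label{e-v}
\rho=\big(r^2+\delta(t)^2\big)^{1/2},\qquad f=\rho^{3/5},\qquad
v=1+c(t)\,\chi f
\end{equation}
on $\cT$, and put $v=1$ outside $\cT$. Then $v$ is smooth on $M$. Since
$\rho\le1$, we have $1\le v\le1+c\le2$ on $\cT$. In particular $g=v^{-2}g_0$ is
complete.

\subsection{Derivatives of the model function}

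Below, $C$ denotes absolute constants. We regard $D_y^2f$ as a quadratic form on
$\R\times\R^{n-1}$ which vanishes on $\p_t$.

\begin{lma}\label{l-f}
On $\cT$ we have $\fm(D_y^2f)\ge\frac3{25}\rho^{-7/5}$ with respect to $g_E$, and
\[
|f_t|\le1,\qquad |Df|\le C\rho^{-2/5},\qquad\|D_y^2f\|\le\rho^{-7/5},\qquad
\|D^2f-D_y^2f\|\le C\rho^{-9/10}.
\]
\end{lma}

\begin{proof}
On $\R^{n-1}$,
\[
D_yf=\tfrac35\rho^{-7/5}y,\qquad
D_y^2f=\tfrac35\rho^{-7/5}\Big(I-\tfrac75\,\frac{y\otimes y}{\rho^2}\Big).
\]
Hence, on $\R^n$, the form $D_y^2f$ is bounded from below by
$\frac35\rho^{-7/5}$ times a form with eigenvalues $-\frac25,0,1,\dots,1$. The
eigenvalue $1$ occurs because $n\ge3$. Therefore
\[
\fm(D_y^2f)\ge\tfrac35\rho^{-7/5}\big(-\tfrac45+0+1\big)
=\tfrac3{25}\rho^{-7/5}.
\]
Next, $f_t=\frac35\rho^{-7/5}\delta\delta'$. We have $\delta\le\rho\le1$, and
$|\delta'|,|\delta''|\le\delta^{1/2}\le\rho^{1/2}$ by \eqref{e-slow}. So
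$|f_t|\le\rho^{1/10}\le1$, and
\[
|D_yf_t|\le C\rho^{-7/5}|\delta'|\le C\rho^{-9/10},\qquad
|f_{tt}|\le C\rho^{-7/5}\big(\delta'^2+\delta|\delta''|\big)\le C\rho^{-2/5}.
\]
The remaining estimates follow.
\end{proof}

\subsection{The curvature estimate}

The point of the next proposition is that the bound does not depend on $\delta$.

\begin{prop}\label{p-curv}
There is a continuous function $A_1$ on $[1,\infty)$, depending only on the data
fixed in \S\ref{s-fermi}, such that for every admissible pair $(c,\delta)$,
\[
\fm(B)\ge-A_1(t)\,c(t)^{1/2}\qquad\text{on }\cT\cap\{t\ge1\}.
\]
\end{prop}

\begin{proof}
Let $A$ denote positive continuous functions of $t\ge1$ which are independent of
$c$ and $\delta$. By \eqref{e-mB} and $1\le v\le2$, it suffices to prove
\begin{equation}\label{e-goal}
\fm(\n^2v)-2|\n v|^2\ge-Ac^{1/2}.
\end{equation}
This is trivial where $c=0$ or $r\ge\frac34R$. Where
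$\frac12R\le r\le\frac34R$ we have $\rho\ge\frac12R$. By Lemma \ref{l-f} and
\eqref{e-slow}, $|Dv|+\|D^2v\|\le Ac^{99/100}$ there, and \eqref{e-goal} follows.

Suppose $r<\frac12R$ and $c>0$, so that $v=1+cf$. By Lemma \ref{l-f} and
\eqref{e-slow},
\[
|Dv|\le Cc^{99/100}\rho^{-2/5},\qquad
\|D^2v-cD_y^2f\|\le Cc^{99/100}\rho^{-9/10}.
\]
By \eqref{e-chr}, passing from $D^2v$ to $\n^2v$, and from the coordinate frame
to a nearby $g_0$-orthonormal frame, changes the matrix by at most
\[
A\big(r|Dv|+r^2\|D^2v\|\big)\le Ac^{99/100}.
\]
Also $|\n v|^2\le Cc^{99/100}\rho^{-4/5}$. Hence
\[
\fm(\n^2v)-2|\n v|^2\ge\tfrac3{25}\,c\,\rho^{-7/5}-Ac^{99/100}\rho^{-9/10}.
\]
If the right side is negative, then $\rho^{-1/2}<9Ac^{-1/100}$. In that case
\[
Ac^{99/100}\rho^{-9/10}\le A(9A)^{9/5}c^{99/100-9/500}\le A(9A)^{9/5}c^{1/2}.
\]
This proves \eqref{e-goal}.
\end{proof}

\section{Failure of the Hessian principle}\label{s-fail}

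\subsection{Construction of the function}

Let $m=82$ and $U(t)=\tanh(t-3)$. Given an admissible pair $(c,\delta)$ and a
smooth function $\kappa(t)$, define on $\cT\cap\{t>\frac32\}$
\begin{equation}\label{e-u}
\tilde u=U(t)+\kappa(t)\,r^2-\Big(\frac r{\delta(t)}\Big)^{m}.
\end{equation}
This function is smooth because $m$ is even. Theorem \ref{t-main} will be deduced
from the following estimate, whose proof is given in \S\ref{s-proof}.

\begin{prop}\label{p-hess}
There is an absolute constant $\delta_0\in(0,\frac14]$ with the following
property. Let $(c,\delta)$ be admissible and let $g=v^{-2}g_0$ with $v$ as in
\eqref{e-v}. Suppose that for $t\ge\frac32$ we have $\kappa\ge2(m^2+1)$,
$\delta\le\min\{\delta_0,\frac15R\}$, and
\begin{equation}\label{e-data}
\max\Big\{\kappa,\ |\kappa'|,\ |\kappa''|,\ \frac1{U'},\ \frac{14}c,\ A_0\Big\}
\le\delta^{-1/100}.
\end{equation}
Then $\lm(\n_g^2\tilde u)\ge\frac14\kappa$ on $\{t\ge2,\ r\le2\delta\}$, where
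the eigenvalue is taken with respect to $g$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t-main}]
We choose $c$, $\kappa$ and $\delta$ in this order. By Lemma \ref{l-slow} there
is a function $c$ satisfying {\bf(c1)} and \eqref{e-slow} such that on
$\{t\ge1,\ r\le\frac34R\}$,
\begin{equation}\label{e-c}
c\le\e,\qquad A_1c^{1/2}+6c\,\|\cR_{g_0}\|\le\frac\e n .
\end{equation}
Next choose a smooth $\kappa\ge2(m^2+1)$ with $\kappa(t)\ge4\Lambda$ on the same
set. Finally, Lemma \ref{l-slow} with $a=0$ gives a function $\delta$ such that
$(c,\delta)$ is admissible and the assumptions of Proposition \ref{p-hess} hold.
Let $v$ be given by \eqref{e-v}. Then $1\le v\le1+\e$ and $g$ is complete.

To prove (i), write
$\cR_g-\cR_{g_0}=\mathcal B+(v^2-1)\cR_{g_0}$ by \eqref{e-curv}, and note that
$0\le v^2-1\le3c$. By Proposition \ref{p-curv} and \eqref{e-c}, the trace of
$\cR_g-\cR_{g_0}$ on any $2$-dimensional subspace of $\Lambda^2T_xM$ is at least
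$-\e/n$. This gives the bound on $\mu(g)$. Averaging over pairs, the trace on the
span of $e\wedge e_1,\dots,e\wedge e_k$ is at least $-k\e/(2n)$ for $k\ge2$. This
gives the bound on $\Ric_k(g)$.

To prove (ii), put $s=r/\delta$. By \eqref{e-data}, $\kappa\delta^2\le\frac14$.
Hence
\[
\tilde u\le U+\tfrac14s^2-s^m\le U+\tfrac14 .
\]
So $\tilde u\le\frac54$, and $\tilde u<-\frac12$ if $t\le2$ or $s\ge2$. Let $h$
be a smooth nondecreasing function which is the identity on $[-\frac14,\infty)$
and is constant on $(-\infty,-\frac12]$. Then $h\circ\tilde u$ is constant
outside $\{t\ge2,\ r\le2\delta\}$, which is a closed subset of $M$. Extend it by
this constant to a bounded smooth function $u$ on $M$. We have
$u(\Gamma(4))=\tanh1>0$. The set $\{u\ge0\}$ lies in $\{t\ge2,\ r\le2\delta\}$,
and $u=\tilde u$ near it. By Proposition \ref{p-hess},
$\lm(\n_g^2u)\ge\frac14\kappa\ge\Lambda$ on $\{u\ge0\}$.
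\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{t-Rn}]
For $0<\alpha<1$, consider on $\R^n$ the metric
\[
g_0=d\varrho^2+\phi(\varrho)^2g_{S^{n-1}},\qquad
\phi(\varrho)=(1-\alpha)\varrho+\alpha\tanh\varrho .
\]
It is smooth and complete. Its curvature operator has the eigenvalues
$-\phi''/\phi$ and $(1-\phi'^2)/\phi^2$. These are positive, also at the origin,
where both equal $2\alpha$. Moreover $(1-\alpha)\varrho\le\phi\le\varrho$. Apply
Theorem \ref{t-main} with
\[
\e=\min\{\alpha,\tfrac12\mu(g_0)\},\qquad \Lambda=G(d_{g_0}(0,\cdot)).
\]
The resulting metric $g$ has $\mu(g)>0$, and it is $(1+\eta)$-bi-Lipschitz to the
Euclidean metric if $\alpha$ is small. Since $d_g\le d_{g_0}$,
\begin{equation}\label{e-G}
\lm(\n^2u)\ge G(d_g(0,\cdot))\ge1\qquad\text{on }\{u\ge0\}.
\end{equation}
In the rest of this proof everything refers to $g$. Part (a) follows from
\eqref{e-G} and $\sup u>0$. Fix $x_0$ with $u(x_0)>0$.

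(b) Suppose such a $w$ exists. We may assume $w\ge0$ and $C>0$. Choose
$\theta>0$ with $\theta C<1$ and $\theta w(x_0)<u(x_0)$. The function
$u-\theta w$ attains its maximum at some point $x$, and $u(x)>0$. At $x$ we have
$\n^2u\le\theta\n^2w\le\theta C\,G(d_g(0,x))\,g$, which contradicts \eqref{e-G}.

(c) By \eqref{e-G}, near each point of $\{u\ge0\}$ there is a smooth field $a$ of
positive definite symmetric endomorphisms with $\tr a=1$ and
$\tr(a\n^2u)>\frac12$. These conditions are convex in $a$. So a partition of
unity gives a smooth positive definite field $a$ on $\R^n$ with $\tr a=1$ and
$\tr(a\n^2u)\ge\frac12$ on $\{u\ge0\}$.

Let $X$ be the diffusion with generator $\frac12\tr(a\n^2\,\cdot\,)$ started at
$x_0$, defined up to its explosion time $\zeta$. For every smooth $\varphi$, the
process
\[
\varphi(X_s)-\frac12\int_0^s\tr(a\n^2\varphi)(X)\,ds'
=\varphi(X_s)-\frac12\int_0^s\n^2\varphi(dX,dX)
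\]
is a local martingale on $[0,\zeta)$. Thus $X$ is a martingale in the sense of
\cite{Emery}, and its quadratic variation is $\int_0^s\tr a\,ds'=s$.

Suppose $\zeta=\infty$ almost surely, and let $\tau$ be the first time at which
$u(X)=0$. Since $u$ is bounded, localization gives
\[
\mathbb E\,u(X_{s\wedge\tau})\ge u(x_0)+\tfrac14\,\mathbb E(s\wedge\tau)
\qquad\text{for all }s\ge0 .
\]
Hence $\tau<\infty$ almost surely. Letting $s\to\infty$, bounded convergence
gives $0\ge u(x_0)$, a contradiction. So $\zeta<\infty$ with positive
probability.
\end{proof}

\begin{cor}\label{c-k}
Let $2\le k\le n-1$. There are a complete metric on $\R^n$ with $\Ric_k\ge0$ and
a bounded smooth function $u$ with $\sup u>0$ such that the sum of the $k-1$
largest eigenvalues of $\n^2u$ is at least $1$ on $\{u\ge0\}$.
\end{cor}

\begin{proof}
Let $N=(\R^{n-k+2},g)$ and $u$ be as in the proof of Theorem \ref{t-Rn}. Pull $u$
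back to $N\times\R^{k-2}$. This adds $k-2$ zero eigenvalues to the Hessian, so
the assertion on $u$ follows from \eqref{e-G}.

Let $e=(e',e'')$ be a unit vector of the product. If $e'=0$, then the Jacobi
operator $R(\cdot,e)e$ vanishes. Otherwise its eigenvalues on $e^\perp$ are
$k-2$ zeros together with the eigenvalues of $R^N(\cdot,e')e'$ on
$(e')^\perp\subset TN$. Any $k$ of them include at least two of the second kind.
Since $\Ric_2(N)>0$, their sum is positive. Hence $\Ric_k\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{p-hess}}\label{s-proof}

We write $u$ for $\tilde u$. By continuity it suffices to consider a point with
$t\ge2$ and $0<r\le2\delta$. Near such a point $\chi=1$, so $u$ and $v$ depend
only on $t$ and $r$. Put
\[
L=\delta^{-1/100}.
\]
Then $|\delta'|,|\delta''|\le L\delta$ by \eqref{e-slow}, and all quantities in
\eqref{e-data} are at most $L$. As before, $C$ denotes absolute constants. We
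decrease $\delta_0$ finitely many times without further comment.

\medskip
\noindent\emph{Step 1: the conformal factor.}
Write
\[
\frac{v_r}v=Pr,\qquad P=\frac{3c\,\rho^{-7/5}}{5v},\qquad q=\frac{v_t}v .
\]
Since $\delta\le\rho\le\sqrt5\,\delta$, $5^{7/10}<4$ and $1\le v\le2$, we have
$\frac1{14}c\,\delta^{-7/5}\le P\le\delta^{-7/5}$. Also
$|v_t|\le|c'|f+c|f_t|\le2$ by Lemma \ref{l-f}. Hence
\begin{equation}\label{e-P}
P\ge L^{-1}\delta^{-7/5},\qquad Pr^2\le1,\qquad|q|\le2 .
\end{equation}

\medskip
\noindent\emph{Step 2: the derivatives of $u$.}
Put
\[
E=r^{m-2}\delta^{-m},\qquad Y=Pr^2E\le E .
\]
Differentiating \eqref{e-u} gives
\begin{gather*}
u_r=(2\kappa-mE)r,\qquad u_{rr}=2\kappa-m(m-1)E,\\
u_t=U'+\kappa'r^2+mEr^2\frac{\delta'}\delta,\qquad
u_{tr}=2\kappa'r+m^2Er\frac{\delta'}\delta,\\
u_{tt}=U''+\kappa''r^2
+Er^2\Big(m\frac{\delta''}\delta-m(m+1)\frac{\delta'^2}{\delta^2}\Big).
\end{gather*}
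Therefore
\begin{equation}\label{e-der}
|u_t-U'|+|u_{tt}-U''|\le CL^2r^2(1+E),\qquad |u_r|+|u_{tr}|\le CLr(1+E).
\end{equation}
By \eqref{e-P}, $r^2E=Y/P\le L\delta^{7/5}Y$. Together with $r\le2\delta$ this
gives $CL^2r^2(1+E)\le\delta+\delta Y$. Since $|U'|,|U''|\le1$, we obtain
\begin{equation}\label{e-ut}
|u_t|,\ |u_{tt}|\le2+\delta Y .
\end{equation}
Let $J=|\n^2u-D^2u|_{g_E}$. By \eqref{e-chr}, $J\le Lr(|u_t|+|u_r|)$. So
\eqref{e-der} and \eqref{e-ut} give the two bounds
\begin{equation}\label{e-J}
J\le1+2\delta Y,\qquad J\le CL^2r(1+E).
\end{equation}

\medskip
\noindent\emph{Step 3: the diagonal entries.}
Let $H_{tt},H_{tr},H_{rr}$ be the entries of $\n_g^2u$ on the pair $\p_t,\p_r$,
and let $H$ be the $2\times2$ matrix which they form. Put $\beta=|\p_t|^2$ and
$\beta^*=|\n t|^2$. Both lie in $[\frac12,2]$. By \eqref{e-hess} and
\eqref{e-gauss},
\begin{align*}
H_{tt}&=\n^2u(\p_t,\p_t)+(2-\beta\beta^*)\,qu_t-\beta Pr\,u_r,\\
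H_{rr}&=\n^2u(\p_r,\p_r)+Pr\,u_r-\beta^*qu_t,\\
H_{tr}&=\n^2u(\p_t,\p_r)+Pr\,u_t+qu_r .
\end{align*}
Note that $Pr\,u_r=2\kappa Pr^2-mY$. By \eqref{e-P}, \eqref{e-ut} and
\eqref{e-J},
\[
H_{tt}\ge-5(2+\delta Y)-(1+2\delta Y)+\tfrac m2Y-4\kappa,
\]
\[
H_{rr}\ge2\kappa-m(m-1)E-(1+2\delta Y)-mY-4(2+\delta Y).
\]
Since $m=82$, $\kappa\ge11$, $7\delta\le1$ and $Y\le E$, it follows that
\begin{equation}\label{e-diag}
H_{tt}\ge40Y-5\kappa,\qquad H_{rr}\ge\kappa-(m^2+1)E .
\end{equation}

\medskip
\noindent\emph{Step 4: the off-diagonal entry.}
We claim that the largest eigenvalue of $H$ is at least $\frac12\kappa$. Suppose
not. Then $\frac12\kappa I-H$ is positive definite, so
$H_{tt},H_{rr}<\frac12\kappa$. By \eqref{e-diag} and $\kappa\ge2(m^2+1)$, this
forces $Y<\kappa\le L$ and $E>1$. In other words,
\begin{equation}\label{e-range}
1<E<\frac L{Pr^2},\qquad r>\delta^{m/(m-2)}=\delta^{41/40}.
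\end{equation}
The determinant of $\frac12\kappa I-H$ is positive. So by \eqref{e-diag} and
\eqref{e-range},
\begin{equation}\label{e-upper}
H_{tr}^2<\big(\tfrac12\kappa-H_{tt}\big)\big(\tfrac12\kappa-H_{rr}\big)
\le\tfrac{11}2\kappa\,(m^2+1)E\le\frac{CL^2}{Pr^2}.
\end{equation}

We now bound $H_{tr}$ from below. By \eqref{e-der}, \eqref{e-range} and
\eqref{e-P},
\[
u_t\ge\frac1L-CL^2r^2E\ge\frac1L-\frac{CL^3}P
\ge\frac1L-CL^4\delta^{7/5}\ge\frac1{2L}.
\]
By \eqref{e-P} and \eqref{e-range}, $Pr>L^{-1}\delta^{-3/8}$. Hence the other
terms in $H_{tr}$ satisfy
\[
|u_{tr}|+J+|qu_r|\le CL^2rE\le\frac{CL^3}{Pr}
\le CL^5\delta^{3/4}\,Pr\le\frac{Pr}{4L}.
\]
Thus $H_{tr}\ge Pr/(4L)$, and \eqref{e-upper} gives $P^3r^4\le CL^4$. On the
other hand, by \eqref{e-P} and \eqref{e-range},
\[
P^3r^4>L^{-3}\delta^{-21/5+41/10}=L^{-3}\delta^{-1/10}.
\]
So $\delta^{-1/10}<CL^7=C\delta^{-7/100}$, which is false when $\delta_0$ is
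small. This proves the claim.

By the claim, there is a nonzero vector $Z$ in the span of $\p_t$ and $\p_r$ with
$\n_g^2u(Z,Z)\ge\frac12\kappa\,g_E(Z,Z)$. Since $g\le g_0\le2g_E$, we conclude
that $\lm(\n_g^2u)\ge\frac14\kappa$. \qed

\end{document}
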